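\documentclass[11pt]{amsart}
\usepackage{amssymb,bm,enumitem}
\newtheorem{itheorem}{Theorem}
\renewcommand{\theitheorem}{\Alph{itheorem}}
\newtheorem{icorollary}[itheorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\p}{\bm{p}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\dimH}{\dim_{\mathrm{H}}}
\newcommand{\dimF}{\dim_{\mathrm{fin}}}

\title{Finite approximation of infinitely generated carpets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We ask whether the Hausdorff dimension of a planar carpet with countably many generators is the supremum of the dimensions of its finitely generated subcarpets, as in the conformal theory of Mauldin and Urba\'nski.
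We prove that it is, for carpets of Gatzouras--Lalley or Bara\'nski type and for their Cartesian products, provided that the generating intervals of length at most $r$ cluster at scale $r^{1/2}$.
This covers pairs of continued fractions with an arbitrary set of admissible digit pairs.

Without clustering the answer is negative: a separated affine carpet can have dimension at least $1$ while all of its finitely generated subcarpets have dimension close to $0$.
For products, we find the optimal loss at every clustering exponent, and the exponent $1/2$ of the Gauss map is exactly critical.
\end{abstract}
\maketitle

\section{Introduction}
Let $\{T_e\}_{e\in D}$ be an iterated function system (IFS) on $[0,1]^2$, indexed by a finite or countably infinite alphabet $D$.
Each $\omega\in D^{\N}$ determines a point $\pi(\omega)=\lim_n T_{\omega_1}\circ\dots\circ T_{\omega_n}(0)$, and the \emph{limit set} is $\Lambda=\pi(D^{\N})$.
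Every finite $F\subset D$ generates a compact subset $\Lambda_F=\pi(F^{\N})$, and we write
\[
  \dimF\Lambda=\sup\{\dimH\Lambda_F: F\subset D\text{ finite}\}.
\]
We say that $\Lambda$ has the \emph{finite approximation property} if $\dimH\Lambda=\dimF\Lambda$.

This paper concerns the finite approximation property for \emph{carpets}.
These are generated by maps $T_e(x,y)=(\varphi_e(x),\psi_e(y))$, not necessarily affine, whose images are arranged in columns.
The images either lie in a grid (Bara\'nski type) or are at least as wide as they are tall (Gatzouras--Lalley type).
The precise conditions are in \S\ref{ss:carpets}.

\subsection{Background on infinite conformal systems}
Mauldin and Urba\'nski proved that every conformal IFS with the open set condition and bounded distortion has the finite approximation property \cite[Theorem~3.15]{MU96}.
The standard example is the set
\[
  X_I=\{x\in(0,1)\setminus\mathbb{Q}: a_k(x)\in I\text{ for all }k\},\qquad I\subset\N,
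\]
where $a_k(x)$ is the $k$th partial quotient of $x$.

Their theorem is one of the few features of the finite theory which survive intact.
For instance, the packing dimension of $X_I$ can exceed its Hausdorff dimension \cite{MU99}.
The usual upper bound for the dimension of a product involves the packing dimension of one factor, so it does not determine $\dimH(X_I\times X_J)$.
This product is already an infinitely generated carpet.

\subsection{Infinitely generated self-affine sets}
The dimension of finitely generated affine carpets was found by Bedford \cite{Be} and McMullen \cite{Mc}, Lalley and Gatzouras \cite{LG}, and Bara\'nski \cite{Ba}.
In each case it is attained by a Bernoulli measure.
Das and Simmons showed that the analogous statement is false in $\R^3$, even for general invariant measures \cite{DS}.

For infinite alphabets, K\"aenm\"aki and Morris \cite{KM}, continuing \cite{KR}, obtained finite approximation for strongly irreducible and proximal planar systems under separation hypotheses.
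They also found matrices whose affinity dimension is not approximated by finite subsystems, and left open whether this yields a self-affine set without the finite approximation property.
That phenomenon cannot occur for diagonal matrices, so it does not bear on carpets.
A particular family of diagonal systems, coming from signed L\"uroth expansions, is treated in \cite{GKKS}.

The closest earlier work is that of Reeve \cite{Re}.
Its main theorem asserts that, for countable systems of Gatzouras--Lalley type, $\dimH\Lambda$ is the supremum of the dimensions of compactly supported ergodic measures.
Such a measure uses only finitely many letters, so this would imply the finite approximation property.
Theorem~\ref{it:gap} below shows that the assertion does not hold for all such systems, even affine ones.
(We compare only with the statement as announced in \cite{Re}.
We have not identified the hypothesis or step there which accounts for the difference, and we do not use that paper.)

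It turns out that finite approximation depends on where the small rectangles are placed.

\subsection{Main results}
Define the \emph{sizes} of a letter by $a(e)=-\log\inf|\varphi_e'|$ and $b(e)=-\log\inf|\psi_e'|$.
For $\gamma\in[0,1]$, we call a carpet \emph{$\gamma$-clustered} if for every $\eta>0$ there is $M_\eta$ such that, for all $\alpha\geq0$, each of the sets
\[
  \bigcup_{a(e)\geq\alpha}\varphi_e([0,1])\qquad\text{and}\qquad\bigcup_{b(e)\geq\alpha}\psi_e([0,1])
\]
can be covered by at most $M_\eta e^{\eta\alpha}$ intervals of length $e^{-\gamma\alpha}$.
Every carpet is $0$-clustered, and finitely generated carpets are $1$-clustered.
The branches $x\mapsto1/(i+x)$ of the Gauss map give $\gamma=1/2$.
Set
\begin{equation}\label{e:C}
  C(\gamma)=\sup_{\rho>1}\frac{\rho-1}{(1+\gamma(\rho-1))\log\rho}.
\end{equation}
This is finite for $\gamma>0$.
Since $\log(1+x)\geq x/(1+x/2)$ for $x\geq 0$, with agreement to second order at $0$, we have $C(\gamma)=1$ for $\gamma\geq1/2$ and $C(\gamma)>1$ for $\gamma<1/2$.

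\begin{itheorem}\label{it:main}
For $1\leq j\leq n$, let $\Lambda_j$ be a $\gamma_j$-clustered carpet with $\gamma_j>0$.
Then
\[
  \sum_{j=1}^n\dimF\Lambda_j\leq\dimH(\Lambda_1\times\dots\times\Lambda_n)\leq\sum_{j=1}^nC(\gamma_j)\dimF\Lambda_j.
\]
In particular, $1/2$-clustered carpets have the finite approximation property, and Hausdorff dimension is additive on their products.
\end{itheorem}
We make three comments.
\begin{enumerate}
\item There is no summability assumption and no bound on the eccentricity of the rectangles.
In the Bara\'nski case, neither direction needs to dominate.
\item The quantity $\dimF\Lambda$ is given by a variational formula; see \eqref{e:var}.
\item Selecting a good sequence of scales for each factor does not suffice, since the factors must share their scales.
We instead bound a logarithmic average, over all scales, of the entropy of an arbitrary measure.
Such averaging is familiar when the eccentricity is constant \cite{Mc,KP,FH}.
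To let it vary, we use the concavity of the dimension problem at fixed eccentricity, which also appears in \cite[\S4.5]{JKR}, and integrate the resulting Lagrange multiplier.
\end{enumerate}

Our first application is to continued fractions.
\begin{icorollary}\label{ic:cf}
For every non-empty $D\subset\N^2$, the set of pairs of irrationals $(x,y)\in(0,1)^2$ with $(a_k(x),a_k(y))\in D$ for all $k$ has the finite approximation property.
Moreover, for all non-empty $I,J\subset\N$,
\begin{align*}
  \dimH(X_I\times X_J)&=\dimH X_I+\dimH X_J,\\
  \dimH(X_I+X_J)&=\min\{1,\dimH X_I+\dimH X_J\}.
\end{align*}
\end{icorollary}
For finite $I$ and $J$, the last identity is a theorem of Moreira \cite{Mo}, which we use for the lower bound.
Theorem~\ref{it:main} also appears to be new for finite alphabets, where Hausdorff and packing dimension typically differ.
\begin{icorollary}\label{ic:finite}
If $\Lambda_1,\dots,\Lambda_n$ are finitely generated Gatzouras--Lalley or Bara\'nski carpets, then $\dimH(\Lambda_1\times\dots\times\Lambda_n)=\sum_j\dimH\Lambda_j$.
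\end{icorollary}
For Bedford--McMullen carpets, this follows from \cite{KP}.

Next, we show that the clustering hypothesis cannot be dropped.
Call a carpet \emph{simple} if its maps are affine, have pairwise disjoint closed images, and satisfy both the Bara\'nski and the Gatzouras--Lalley conditions.
\begin{itheorem}\label{it:gap}
Every carpet satisfies $\dimH\Lambda\leq\dimF\Lambda+1$.
Conversely:
\begin{enumerate}[label=(\roman*)]
\item For every $\varepsilon>0$, there is a simple carpet with $\dimF\Lambda<\varepsilon$ and $\dimH\Lambda\geq1$.
\item For every $\gamma<1/4$, there is a simple $\gamma$-clustered carpet with $\dimF\Lambda<\dimH\Lambda$.
\end{enumerate}
\end{itheorem}
Finally, the constant in Theorem~\ref{it:main} is optimal for every $\gamma$.
Here we regard a limit set in $[0,1]$ as a carpet with a single row, by taking $\psi_e(y)=y/2$.
\begin{itheorem}\label{it:sharp}
Let $0\leq\gamma<1/2$ and $C'<C(\gamma)$.
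There are a $\gamma$-clustered, infinitely generated self-similar set $E\subset[0,1]$ of positive dimension and an $n\in\N$ such that $\dimH E^n>C'n\dimH E$.
\end{itheorem}
\begin{remark}
The exponent $1/2$ is therefore the exact threshold for products.
For a single carpet, we do not know whether finite approximation can fail when $1/4\leq\gamma<1/2$.
\end{remark}

\section{Background on carpets}
\subsection{Carpets and separation conditions}\label{ss:carpets}
For $e\in D$, let $\varphi_e,\psi_e\colon[0,1]\to[0,1]$ be $C^1$ maps with non-vanishing derivative, and let $T_e=\varphi_e\times\psi_e$.
For a word $w=e_1\cdots e_n$ of length $|w|=n$, write $\varphi_w=\varphi_{e_1}\circ\dots\circ\varphi_{e_n}$ and $a(w)=-\log\inf|\varphi_w'|$.
Define $\psi_w$ and $b(w)$ likewise.
The empty word has sizes $0$.
\begin{definition}
The limit set of $\{T_e\}_{e\in D}$ is a \emph{carpet} if the following hold.
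\begin{enumerate}[label=(\roman*)]
\item There are $K\geq1$ and $c>0$ such that $\sup|\chi'|\leq K\inf|\chi'|$ and $\sup|\chi'|\leq Ke^{-c|w|}$ for all words $w$ and $\chi\in\{\varphi_w,\psi_w\}$.
\item The rectangles $T_e((0,1)^2)$ are pairwise disjoint, and any two of the maps $\varphi_e$ are equal or send $(0,1)$ to disjoint intervals.
\item Either any two of the maps $\psi_e$ are equal or send $(0,1)$ to disjoint intervals (\emph{Bara\'nski type}), or $\sup|\psi_e'|\leq\inf|\varphi_e'|$ for all $e$ (\emph{Gatzouras--Lalley type}).
\end{enumerate}
\end{definition}
If both alternatives in (iii) hold, we treat the carpet as being of Bara\'nski type.
We have
\begin{equation}\label{e:sizes}
  a(ww')\leq a(w)+a(w'),\qquad a(w)\geq c|w|,\qquad e^{-a(w)}\leq|\varphi_w'|\leq Ke^{-a(w)},
\end{equation}
and the same for $b$ and $\psi_w$.
(The second inequality follows from the first by applying (i) to powers of $w$.)
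In the Gatzouras--Lalley case, $a(w)\leq b(w)$ for all $w$.

The \emph{column label} of $e$ is $i(e)=\varphi_e$.
The \emph{row label} is $j(e)=\psi_e$ in the Bara\'nski case and $j(e)=e$ in the Gatzouras--Lalley case.
We extend labels to words letter by letter.
Thus $i(w)$ determines $\varphi_w$, $j(w)$ determines $\psi_w$, and together they determine $w$.

Among words of a fixed length, distinct column labels give disjoint intervals $\varphi_w((0,1))$.
Distinct words with the same column label give disjoint intervals $\psi_w((0,1))$.

\subsection{Weighted entropy and a lower bound}
Let $\mathcal{P}$ be the union over $n\geq1$ of the sets of finitely supported probability vectors on $D^n$.
If $w$ has law $\p\in\mathcal{P}$, let $H(\p)$, $H_1(\p)$ and $H_2(\p)$ be the Shannon entropies of $w$, $i(w)$ and $j(w)$.
Let $a(\p)$ and $b(\p)$ be the expected sizes.
For $u,v\geq0$, define
\[
  \E_{\p}(u,v)=\max\bigl\{uH_1(\p)+v(H(\p)-H_1(\p)),\ vH_2(\p)+u(H(\p)-H_2(\p))\bigr\}.
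\]
Since $H\leq H_1+H_2$, the maximum equals the first term when $u\geq v$ and the second when $v\geq u$.
The function $\E_{\p}$ is convex, homogeneous of degree one, and non-decreasing in each variable.
Set
\begin{gather*}
  \delta(\p)=\E_{\p}\bigl(1/a(\p),1/b(\p)\bigr),\\
  d=\sup_{\p\in\mathcal{P}}\delta(\p),\qquad
  d_1=\sup_{\p\in\mathcal{P}}\frac{H_1(\p)}{a(\p)},\qquad
  d_2=\sup_{\p\in\mathcal{P}}\frac{H_2(\p)}{b(\p)}.
\end{gather*}
Clearly $d_1,d_2\leq d$.
The quantity $\delta(\p)$ is the usual Ledrappier--Young expression, and the following bound is standard (compare \cite{LG,Ba}).
\begin{lemma}\label{l:lower}
For every carpet, $d\leq\dimF\Lambda$.
\end{lemma}
\begin{proof}
Fix $\p\in\mathcal{P}$, and let $F$ be the finite set of letters which it uses.
We may assume that $a(\p)\leq b(\p)$: this is automatic in the Gatzouras--Lalley case, and otherwise we can exchange the coordinates.
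Let $w_1,w_2,\dots$ be independent with law $\p$, and fix $\varepsilon\in(0,1)$.
For $s>0$, put $k=\lfloor(1-\varepsilon)s/a(\p)\rfloor$ and $l=\lfloor(1-\varepsilon)s/b(\p)\rfloor\leq k$.

By \eqref{e:sizes} and the strong law of large numbers, there are $s_0$ and an event $\Omega$ of positive probability on which the following hold for all $s\geq s_0$.
We have $a(w_1\cdots w_k)\leq s$ and $b(w_1\cdots w_l)\leq s$, and the observed value of the pair
\[
  \bigl(i(w_1\cdots w_k),\ w_1\cdots w_l\bigr)
\]
has probability at most $\exp(-(1-\varepsilon)\delta(\p)s+\varepsilon s)$.

An interval of length $e^{-s}$ meets at most three non-overlapping intervals of length at least $e^{-s}$.
So if $\Omega$ occurs and $\pi(w_1w_2\cdots)$ lies in a given square of side $e^{-s}$, there are at most three choices for the first entry of the pair, and then at most three for the second.
The mass distribution principle gives $\dimH\Lambda_F\geq(1-\varepsilon)\delta(\p)-\varepsilon$.
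\end{proof}

\section{Duality and eccentricity}
\subsection{Supporting lines}
The function $\delta$ is a sum of two ratios and need not be concave.
However, for each fixed ratio of the weights $u$ and $v$, the inequality $\delta\leq d$ can be replaced by a linear one.
\begin{lemma}\label{l:dual}
There is a Borel function $\theta\colon\R\to[0,1]$ such that for all $\p\in\mathcal{P}$ and $u,v>0$, with $z=\log(u/v)$,
\begin{equation}\label{e:dual}
  \E_{\p}(u,v)\leq d\bigl(\theta(z)\,u\,a(\p)+(1-\theta(z))\,v\,b(\p)\bigr).
\end{equation}
Moreover,
\begin{equation}\label{e:ends}
  \liminf_{z\to\infty}d\,\theta(z)\geq d_1\qquad\text{and}\qquad\liminf_{z\to-\infty}d\,(1-\theta(z))\geq d_2.
\end{equation}
\end{lemma}
\begin{proof}
Fix $u,v>0$.
By monotonicity and homogeneity,
\[
  \E_{\p}(u,v)\leq\delta(\p)\max\{ua(\p),vb(\p)\}.
\]
Therefore the vector
\[
  Z(\p)=\bigl(\E_{\p}(u,v)-d\,u\,a(\p),\ \E_{\p}(u,v)-d\,v\,b(\p)\bigr)
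\]
never lies in the open quadrant $Q=(0,\infty)^2$.

Let $\p\otimes\p'$ be the law of the concatenation of independent words with laws $\p$ and $\p'$.
Under this operation, entropies add and sizes are subadditive.
Hence $Z(\p\otimes\p')\geq Z(\p)+Z(\p')$ in each coordinate, and no finite sum of the vectors $Z(\p)$ lies in $Q$.
Since $Q$ is an open cone, no convex combination does either.
Separating the convex hull from $Q$, we obtain $\theta\in[0,1]$ with $(\theta,1-\theta)\cdot Z(\p)\leq0$ for all $\p$.
This is \eqref{e:dual}.

By homogeneity, the admissible values of $\theta$ depend only on $z$, and the set of admissible pairs $(z,\theta)$ is closed.
The least admissible value $\theta(z)$ is thus lower semicontinuous.

Finally, $\E_{\p}(u,v)\geq uH_1(\p)$, so \eqref{e:dual} gives $H_1(\p)\leq d\,\theta(z)a(\p)+d\,e^{-z}b(\p)$.
Letting $z\to\infty$ and then taking the supremum over $\p$ proves the first part of \eqref{e:ends}.
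The second is symmetric.
\end{proof}

\subsection{Integrating the multiplier}
The form $\theta(y-x)\,dx+(1-\theta(y-x))\,dy$ is exact, with primitive
\[
  V(x,y)=x+\int_0^{y-x}(1-\theta(z))\,dz.
\]
This is where it matters that there are only two directions.
Note that $V$ is non-decreasing in each variable, $V(0,0)=0$, and $V(x+t,y+t)=V(x,y)+t$.

The next lemma bounds a weighted entropy by an increment of $V$.
It explains the constant $C(\gamma)$.
\begin{lemma}\label{l:step}
Let $\gamma\in(0,1]$, $A,B>0$ and $\p\in\mathcal{P}$, and suppose that $\alpha\geq a(\p)$ and $\beta\geq b(\p)$.
Then
\begin{multline*}
  \E_{\p}\Bigl(\frac{1}{A+\gamma\alpha},\frac{1}{B+\gamma\beta}\Bigr)\\
  \leq C(\gamma)\,d\,\bigl(V(\log(A+\alpha),\log(B+\beta))-V(\log A,\log B)\bigr).
\end{multline*}
\end{lemma}
\begin{proof}
For $t\in[0,1]$, let $u(t)=1/(A+t\alpha)$ and $v(t)=1/(B+t\beta)$.
Taking $\rho=1+\alpha/A$ in \eqref{e:C},
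\begin{equation}\label{e:mid}
  \frac{\alpha}{A+\gamma\alpha}\leq C(\gamma)\log\frac{A+\alpha}{A}.
\end{equation}
That is, $u(\gamma)\leq C(\gamma)\int_0^1u$, and similarly for $v$.
By monotonicity, homogeneity and Jensen's inequality,
\[
  \E_{\p}(u(\gamma),v(\gamma))\leq C(\gamma)\int_0^1\E_{\p}(u(t),v(t))\,dt.
\]
Put $x=-\log u$ and $y=-\log v$, so that $x'=\alpha u$, $y'=\beta v$ and $\log(u/v)=y-x$.
By Lemma~\ref{l:dual}, the integrand is at most
\[
  d\bigl(\theta(y-x)x'+(1-\theta(y-x))y'\bigr).
\]
Since $y-x$ is smooth and monotone, this integrates to $d$ times the increment of $V(x(t),y(t))$.
\end{proof}
We also need to control what happens after one coordinate has left the range of scales under consideration.
\begin{lemma}\label{l:boundary}
As $\ell\to\infty$, uniformly for $x,y\in[0,\ell]$,
\[
  d\,V(x,y)+\max\{d_1(\ell-x),\,d_2(\ell-y)\}\leq d\ell+o(\ell).
\]
\end{lemma}
\begin{proof}
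We have $V(x,y)\leq V(x,\ell)=\ell-\int_0^{\ell-x}\theta$.
Therefore
\[
  d\,V(x,y)+d_1(\ell-x)\leq d\ell+\int_0^\ell\bigl(d_1-d\,\theta(z)\bigr)^+dz,
\]
and the integral is $o(\ell)$ by \eqref{e:ends}.
The other term is handled in the same way, using $V(x,y)\leq V(\ell,y)=\ell-\int_{y-\ell}^0(1-\theta)$.
\end{proof}

\section{Averaging entropy over scales}
For a Borel probability measure $\mu$ on a bounded subset of Euclidean space, let $h_\mu(s)$ be its entropy with respect to the grid of half-open cubes of side $e^{-s}$.
The upper bound in Theorem~\ref{it:main} rests on the following estimate, in which $L$ and $R$ range over positive integers.
\begin{proposition}\label{p:average}
Let $\Lambda$ be a $\gamma$-clustered carpet with $\gamma>0$, and let $\mu$ be any Borel probability measure on $\Lambda$.
Then, as $L\to\infty$,
\[
  \limsup_{R\to\infty}\int_0^{LR}\frac{h_\mu(s)}{(R+s)^2}\,ds\leq\bigl(C(\gamma)\,d+o(1)\bigr)\log L.
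\]
\end{proposition}
The set $\Lambda$ is analytic, and $\pi$ has a universally measurable section \cite[Theorem~18.1]{Ke}.
We may therefore fix a random $\omega\in D^{\N}$ such that $\pi(\omega)$ has law $\mu$.
Throughout the proof we write $S=LR$.
Constants in $O_L(\cdot)$ depend on $L$ and on the carpet, but not on $R$.

\subsection{Blocks and types}
We cut an initial segment of $\omega$ into \emph{blocks} $w_1,\dots,w_N$.
For each block, we record the rounded and truncated sizes
\[
  \alpha_k=\min\{\lceil a(w_k)\rceil,\lceil S/\gamma\rceil\},\qquad
  \beta_k=\min\{\lceil b(w_k)\rceil,\lceil S/\gamma\rceil\},
\]
and we write $A_k=\alpha_1+\dots+\alpha_k$ and $B_k=\beta_1+\dots+\beta_k$.

The blocks are chosen in pairs.
Suppose that $k\geq0$ is even and that $w_1,\dots,w_k$ have been chosen.
Call the horizontal coordinate \emph{active} if $A_k<S$, and the vertical coordinate active if $B_k<S$.
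If neither is active, stop.
Otherwise, take the shortest prefix of the rest of $\omega$ whose size in some active coordinate exceeds $R$.
Let $w_{k+2}$ be its last letter, and let $w_{k+1}$ be the (possibly empty) word preceding that letter.

By minimality, $w_{k+1}$ has size at most $R$ in each active coordinate, so $|w_{k+1}|\leq R/c$.
By subadditivity, each pair increases $A_k$ or $B_k$ by at least $R$ in an active coordinate.
Hence $N\leq4L$.
The \emph{type}
\[
  \tau=(|w_k|,\alpha_k,\beta_k)_{k=1}^N
\]
thus takes polynomially many values in $R$, and its entropy is $O_L(1+\log R)$.

Define
\[
  t_k=A_{k-1}+\gamma\alpha_k\qquad\text{and}\qquad t_k'=B_{k-1}+\gamma\beta_k.
\]
These are non-decreasing in $k$ and depend only on $\tau$.
Clustering implies that the column label of $w_k$ is essentially irrelevant at scales coarser than $e^{-t_k}$, and similarly for the row label.
\begin{lemma}\label{l:locate}
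Let $0\leq s<S$.
Given $\tau$, the labels $i(w_k)$ with $t_k\leq s$, and the labels $j(w_k)$ with $t_k'\leq s$, the point $\pi(\omega)$ is confined to $O_L(e^{2R})$ grid squares of side $e^{-s}$.
\end{lemma}
\begin{proof}
We show that the first coordinate is confined to $O_L(e^R)$ intervals of length $e^{-s}$.
The second coordinate is treated identically.

Let $k$ be maximal with $t_k\leq s$, taking $k=0$ if there is no such index.
The map $\chi=\varphi_{w_1\cdots w_k}$ is determined by the given data.
Since $a(w_m)\geq\alpha_m-1$ for each $m$, \eqref{e:sizes} gives
\[
  |\chi'|\leq(Ke)^{4L}e^{-A_k}.
\]
If $A_k\geq s$, it suffices to cover $\chi([0,1])$.
Otherwise $A_k<S$, so $k<N$, and maximality gives $s-A_k<\gamma\alpha_{k+1}$.

If $k$ is even, the horizontal coordinate was active when $w_{k+1}$ was chosen.
Then $s-A_k<\alpha_{k+1}\leq R$, and again it suffices to cover $\chi([0,1])$.

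If $k$ is odd, then $w_{k+1}$ is a single letter with $a(w_{k+1})\geq\alpha_{k+1}-1$.
Apply clustering with $\alpha=\alpha_{k+1}-1\leq S/\gamma$ and $\eta=\gamma/L$.
This places $\varphi_{w_{k+1}}([0,1])$ in a union of at most $M_\eta e^R$ intervals which depend only on $\tau$, each of length at most $e^{1-(s-A_k)}$.
Their images under $\chi$ have length $O_L(e^{-s})$, as required.
\end{proof}

\subsection{The entropy of a single type}
Fix a type $\tau$ of positive probability, and condition on it.
Let $h_{\tau,k}(s)$ be the entropy of those labels of $w_k$ which are given in Lemma~\ref{l:locate}.
So $h_{\tau,k}(s)$ is $0$, the entropy of $i(w_k)$, that of $j(w_k)$, or that of $w_k$, according to which of $t_k$ and $t_k'$ are at most $s$.
Put $\ell=\log(1+L/\gamma)$.
\begin{lemma}\label{l:type}
As $L\to\infty$, uniformly in $R$ and $\tau$,
\[
  \sum_{k=1}^N\int_0^S\frac{h_{\tau,k}(s)}{(R+s)^2}\,ds\leq C(\gamma)\,d\ell+o(\ell).
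\]
\end{lemma}
\begin{proof}
Write $x_k=\log(1+A_k/R)$ and $y_k=\log(1+B_k/R)$.
If $t_k<S$, then $\alpha_k\leq A_k<S/\gamma$.
In that case $\alpha_k$ was not truncated, so $a(w_k)\leq\alpha_k$, and also $x_k\leq\ell$.
The corresponding statements hold if $t_k'<S$.
Empty blocks contribute nothing below, and we ignore them.

Let $m$ be the number of indices $k$ for which both $t_k<S$ and $t_k'<S$.
These are the indices $k\leq m$.
For such $k$, the word $w_k$ has fixed length and bounded sizes.
The corresponding rectangles do not overlap, so the law $\p_k$ of $w_k$ is finitely supported.
Since $\int_t^\infty(R+s)^{-2}ds=1/(R+t)$, Lemma~\ref{l:step} gives
\begin{align*}
  \int_0^S\frac{h_{\tau,k}(s)}{(R+s)^2}\,ds
  &\leq\E_{\p_k}\Bigl(\frac1{R+t_k},\frac1{R+t_k'}\Bigr)\\
  &\leq C(\gamma)\,d\,\bigl(V(x_k,y_k)-V(x_{k-1},y_{k-1})\bigr).
\end{align*}
These bounds telescope to $C(\gamma)\,d\,V(x_m,y_m)$.

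Now suppose that $m<N$ and $t_{m+1}'\geq S$.
Then only column labels contribute for $k>m$, and only when $t_k<S$.
For such $k$, the label $i(w_k)$ takes finitely many values, since these give non-overlapping intervals of length at least $e^{-\alpha_k}$.
Choosing one word for each value shows that its entropy is at most $d_1\alpha_k$.
By \eqref{e:mid}, block $k$ contributes at most
\[
  \frac{d_1\alpha_k}{R+t_k}\leq C(\gamma)\,d_1(x_k-x_{k-1}).
\]
The total contribution of the blocks $k>m$ is therefore at most $C(\gamma)\,d_1(\ell-x_m)$.

The remaining case is $t_{m+1}'<S\leq t_{m+1}$.
It cannot occur for Gatzouras--Lalley type, where $t_k\leq t_k'$ for all $k$.
For Bara\'nski type, the symmetric argument gives the bound $C(\gamma)\,d_2(\ell-y_m)$.
In all cases, Lemma~\ref{l:boundary} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:average}]
By Lemma~\ref{l:locate} and subadditivity of entropy, for $0\leq s<S$,
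\[
  h_\mu(s)\leq2R+O_L(1+\log R)+\sum_\tau\mathbb{P}(\tau)\sum_kh_{\tau,k}(s).
\]
The measure $(R+s)^{-2}ds$ on $[0,S]$ has mass at most $1/R$.
So the first two terms contribute at most $3$ once $R$ is large.
The last term is bounded by Lemma~\ref{l:type}, and $\ell=\log L+O(1)$.
\end{proof}

\subsection{Dimensions of carpets and their products}
\begin{proof}[Proof of Theorem~\ref{it:main}]
The lower bound is the product inequality \cite[Theorem~8.10]{Ma}, applied to finitely generated subcarpets.

For the upper bound, let $0<t<\dimH(\Lambda_1\times\dots\times\Lambda_n)$.
Frostman's lemma for analytic sets \cite[Appendix~B]{BP} provides a probability measure $\mu$ on the product which gives mass $O(e^{-ts})$ to each cube of side $e^{-s}$.
If $\mu_j$ denotes its marginal on $\Lambda_j$, then
\[
  ts-O(1)\leq h_\mu(s)\leq\sum_{j=1}^nh_{\mu_j}(s).
\]
Integrate against $(R+s)^{-2}ds$ over $[0,LR]$, and note that
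\[
  \int_0^{LR}\frac{s}{(R+s)^2}\,ds\geq\log L-1.
\]
Letting $R\to\infty$ and then $L\to\infty$, Proposition~\ref{p:average} gives $t\leq\sum_jC(\gamma_j)\,d(\Lambda_j)$, where $d(\Lambda_j)$ is the quantity $d$ for $\Lambda_j$.
The theorem now follows from Lemma~\ref{l:lower}.
\end{proof}
Applied to a single finite subsystem, this proof gives $\dimH\Lambda_F\leq d$.
Together with Lemma~\ref{l:lower}, we obtain for every carpet, clustered or not,
\begin{equation}\label{e:var}
  \dimF\Lambda=\sup_{\p\in\mathcal{P}}\delta(\p).
\end{equation}
Corollary~\ref{ic:finite} is immediate from Theorem~\ref{it:main}, since finitely generated carpets are $1$-clustered.

\begin{proof}[Proof of Corollary~\ref{ic:cf}]
Let $g_i(x)=1/(i+x)$.
An $n$-fold composition of these maps has derivative of modulus $(q_n+xq_{n-1})^{-2}$, where $q_{n-1}\leq q_n$ are continuants and $q_n\geq2^{(n-1)/2}$.
Hence the maps $g_i\times g_j$ for $(i,j)\in D$ generate a carpet of Bara\'nski type, with $K=4$ and $c=\log2$.

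The size of $g_i$ is $2\log(i+1)$.
If this is at least $\alpha$, then $g_i([0,1])\subset[0,1/i]\subset[0,2e^{-\alpha/2}]$.
So the carpet is $1/2$-clustered, as are the single-row carpets $X_I$ and $X_J$.
Theorem~\ref{it:main} gives the first two assertions.

The set $X_I+X_J$ is a Lipschitz image of $X_I\times X_J$, which gives the upper bound in the last assertion.
For finite $I'\subset I$ and $J'\subset J$, Moreira's theorem \cite{Mo} states that
\[
  \dimH(X_{I'}+X_{J'})=\min\{1,\dimH X_{I'}+\dimH X_{J'}\}.
\]
Taking the supremum over $I'$ and $J'$ gives the lower bound.
\end{proof}

\section{Carpets without finite approximation}
Our examples use the classical construction of small sets with a large product, in which the factors branch at alternating scales \cite{BM}.
The point is to realize all of the factors inside one infinite IFS, as sets of points whose digits grow geometrically in size.
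No finite subsystem contains such points.

\subsection{A self-similar set with growing digits}\label{ss:E}
Fix $\gamma\in[0,1/2)$, $r>1$, $\kappa\in(0,1-\gamma)$ and $\varepsilon>0$.
For a large parameter $\xi$ and $k\geq1$, put
\[
  \alpha_k=\xi r^k,\qquad z_k=e^{-\gamma\alpha_k-k},\qquad N_k=\lfloor e^{\kappa\alpha_k}\rfloor.
\]
The letters of \emph{level $k$} are the similarities
\[
  x\mapsto e^{-\alpha_k}x+z_k(1+i/N_k),\qquad0\leq i<N_k.
\]
We take $\xi$ so large that $N_1\geq2$, that $(1-\gamma-\kappa)\alpha_k>k$ for all $k$, and that $\sum_ke^{-\varepsilon\alpha_k}<1$.
Let $E$ be the limit set generated by all levels.

Since $e^{-\alpha_k}<z_k/N_k$, the images of $[0,1]$ at level $k$ are disjoint and lie in $[z_k,2z_k]$.
These intervals are in turn pairwise disjoint subsets of $(0,1)$.
The letters of size at least $\alpha$ map into $[0,2e^{-\gamma\alpha}]$, so $E$ is $\gamma$-clustered.
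Also $\sum_kN_ke^{-(\kappa+\varepsilon)\alpha_k}<1$, so the natural covers give
\begin{equation}\label{e:small}
  0<\dimH E\leq\kappa+\varepsilon.
\end{equation}
For the same reason, each finite subsystem has upper box dimension at most $\kappa+\varepsilon$.

Now fix $n\geq2$, and set $\rho=r^n$ and $s_0=1+\gamma(\rho-1)$.
For $1\leq j\leq n$, let $E_j\subset E$ consist of the points whose $m$th letter has level $j+(m-1)n$ for every $m\geq1$.
Define $G\colon(0,\infty)\to(0,\infty)$ by $G(\rho s)=\rho G(s)$ and
\[
  G(s)=\kappa+\min\{\kappa(\rho-1),(s-s_0)^+\}\qquad\text{for }1\leq s\leq\rho.
\]
Since $\kappa<1-\gamma$, this function is well defined, continuous and non-decreasing.
The function $f(t)=e^{-t}G(e^t)$ has period $\log\rho$ and depends only on $\gamma$, $\kappa$ and $\rho$.
\begin{lemma}\label{l:moran}
We have
\[
  \dimH(E_1\times\dots\times E_n)\geq\min_{t\in\R}\sum_{j=1}^nf(t-j\log r).
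\]
\end{lemma}
\begin{proof}
Let $\nu_j$ be the measure on $E_j$ obtained by choosing the letters independently and uniformly within their levels.
The first $m$ letters have total size $A_m=\sigma_j(\rho^m-1)$, where $\sigma_j=\xi r^j/(\rho-1)$.

Let $J$ be an interval of length $e^{-s}$, where $s\geq2$ and $A_{m-1}\leq s\leq A_m$.
Put $k=j+(m-1)n$, so that $k$ and $m$ are $O(\log s)$.
The interval $J$ meets at most three construction intervals of generation $m-1$, and each has mass at most $2^me^{-\kappa A_{m-1}}$.
The children of any one of them have spacing $e^{-A_{m-1}}z_k/N_k$.
So the proportion of these children which meet $J$ is at most
\[
  \min\Bigl\{1,\frac2{N_k}+\frac{e^{-(s-A_{m-1})}}{z_k}\Bigr\}
  \leq5e^k\exp\bigl(-\min\{\kappa\alpha_k,(s-A_{m-1}-\gamma\alpha_k)^+\}\bigr).
\]
On the other hand, by the definition of $G$,
\[
  \sigma_jG(1+s/\sigma_j)=\kappa\sigma_j+\kappa A_{m-1}+\min\{\kappa\alpha_k,(s-A_{m-1}-\gamma\alpha_k)^+\}.
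\]
Since $G$ is non-decreasing, it follows that
\[
  -\log\nu_j(J)\geq\sigma_jG(s/\sigma_j)-O(\log s)=sf(\log s-\log\sigma_j)-O(\log s).
\]
As $\log\sigma_j-j\log r$ does not depend on $j$, the mass distribution principle for $\nu_1\times\dots\times\nu_n$ gives the result.
\end{proof}

\subsection{Optimality for products}
\begin{proof}[Proof of Theorem~\ref{it:sharp}]
We may assume that $C'>0$.
Integrating by parts, the mean of $f$ over a period is
\[
  \bar f=\frac1{\log\rho}\int_1^\rho\frac{G'(s)}{s}\,ds=\frac1{\log\rho}\log\Bigl(1+\frac{\kappa(\rho-1)}{s_0}\Bigr).
\]
As $\kappa\to0$, the ratio $\bar f/\kappa$ tends to the expression inside the supremum in \eqref{e:C}.
We can therefore fix $\rho$, $\kappa$ and $\varepsilon$ such that $\bar f>C'(\kappa+\varepsilon)$.

Take $r=\rho^{1/n}$.
As $n\to\infty$, the Riemann sums $n^{-1}\sum_jf(t-j\log r)$ converge to $\bar f$ uniformly in $t$.
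Fix a large $n$, and construct $E$ as in \S\ref{ss:E}.
Since $E^n\supset E_1\times\dots\times E_n$, Lemma~\ref{l:moran} and \eqref{e:small} give
\[
  \dimH E^n>C'n(\kappa+\varepsilon)\geq C'n\dimH E.\qedhere
\]
\end{proof}

\subsection{A dimension gap in the plane}
\begin{proof}[Proof of Theorem~\ref{it:gap}]
We begin with the general upper bound.
For each $n$, the sum of $e^{-d_1a(w)}$ over the distinct column labels of words of length $n$ is at most $1$.
Otherwise some finite subfamily would have sum $Z>1$, and the normalized weights would give a vector $\p$ with $H_1(\p)=d_1a(\p)+\log Z$, contrary to the definition of $d_1$.
By \eqref{e:sizes}, the horizontal projection of $\Lambda$ therefore has Hausdorff dimension at most $d_1$.
Using Lemma~\ref{l:lower},
\[
  \dimH\Lambda\leq d_1+1\leq\dimF\Lambda+1.
\]

For the examples, take $n=2$ in \S\ref{ss:E}, so that $\rho=r^2$.
Let $\Lambda$ be generated by all maps $\varphi\times\psi$ where, for some $m\geq1$, the letter $\varphi$ has level $2m-1$ and the letter $\psi$ has level $2m$.
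Every generator satisfies $b(e)=r\,a(e)$, and $\Lambda$ is a simple $\gamma$-clustered carpet.
Each finitely generated subcarpet lies in a product of two finitely generated subsets of $E$.
Hence
\begin{equation}\label{e:fin}
  \dimF\Lambda\leq2(\kappa+\varepsilon).
\end{equation}

We claim that if $\lambda=\kappa(1+r)/s_0$ is at most $1$, then $\dimH\Lambda\geq\lambda$.
Since $\Lambda\supset E_1\times E_2$, by Lemma~\ref{l:moran} it suffices to show that
\[
  \widetilde G(s)=G(s)+rG(s/r)\geq\lambda s\qquad\text{for all }s>0.
\]
We have $\widetilde G(rs)=r\widetilde G(s)$, so we need only consider $s\in[s_0,rs_0]$.
The condition $\lambda\leq1$ is equivalent to $s_0+\kappa(r^2-1)\leq rs_0$.
It implies that $G=\kappa$ on $[s_0/r,s_0]$, and therefore
\[
  \widetilde G(s)=\kappa(1+r)+\min\{\kappa(r^2-1),s-s_0\}\qquad\text{for }s_0\leq s\leq rs_0.
\]
This is concave in $s$ and equals $\lambda s$ at both endpoints, which proves the claim.

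For (i), take $\gamma=0$ and $\kappa=1/(1+r)$.
Then $\lambda=1$, while the bound in \eqref{e:fin} is arbitrarily small for large $r$ and small $\varepsilon$.

For (ii), choose $r>1$ with $2\gamma(r+1)<1$, which is possible since $\gamma<1/4$.
This inequality is equivalent to $1+r>2s_0$, so $\lambda>2\kappa$.
Choose $\kappa$ so small that $\lambda\leq1$, and then $\varepsilon$ so small that $2(\kappa+\varepsilon)<\lambda$.
By \eqref{e:fin}, $\dimF\Lambda<\dimH\Lambda$.
\end{proof}

\end{document}
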